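\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\df}{\coloneqq}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Act}{\mathbb{U}}
\newcommand{\Uadm}{\mathfrak{U}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Ind}{\mathbf{1}}
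\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sF}{\mathfrak{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\Lyap}{\mathscr{V}}
\newcommand{\Sobl}{\mathscr{W}_{\mathrm{loc}}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}

\title{Principal eigenvalues and the classification of large deviation principles for controlled diffusions in $\Rd$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all large deviation principles that the empirical measure of a nondegenerate controlled diffusion in $\Rd$ can obey. A lower semicontinuous function is the rate function under some nonanticipative control if and only if it dominates the Donsker--Varadhan functional and satisfies an inequality in which the dynamics enter only through the principal eigenvalue of the risk-sensitive Bellman operator. No recurrence, stability or convexity is assumed. The usual generalized principal eigenvalue governs the local principle, and a variant defined by Lyapunov supersolutions governs the full one. For uniformly ergodic models we deduce the existence of optimal controls for every bounded continuous functional of the empirical measure. We also compute the best decay rate of the probability that a time average lies in a convex set, and of the probability that it lies outside an interval. Stationary Markov controls suffice for the first rate, and can miss the second by an arbitrarily large factor.
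\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}

This paper is concerned with the long-run fluctuations of the controlled diffusion
\begin{equation}\label{E-sde}
\D X_t = b(X_t,U_t)\,\D t+\sigma(X_t)\,\D W_t\,,\qquad X_0=x\in\Rd\,.
\end{equation}
Here $W$ is a standard Brownian motion, $\sigma$ is nondegenerate, and $U$ is a nonanticipative process with values in a compact metric space $\Act$. The fluctuations are recorded by the empirical measure of states and actions,
\begin{equation*}
\xi_T\df\frac1T\int_0^T\delta_{(X_t,U_t)}\,\D t\;\in\;\cP\df\cP(\Rd\times\Act)\,.
\end{equation*}
If there is no control and the process is sufficiently stable, the theorem of Donsker and Varadhan \cite{DV1,DV3} says that $\xi_T$ is close to $\mu$ with probability about $\E^{-T\sI(\mu)}$, where $\sI$ is the Legendre transform of the principal eigenvalue. A controller who observes the past can notice that a large deviation is under way and react to it, and this changes the rate function. We ask which rate functions can be produced in this way.

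Risk-sensitive control deals with one linear functional of $\xi_T$ at a time. Given a running cost $f$, one minimizes
\begin{equation}\label{E-rs}
\limsup_{T\to\infty}\;\frac1T\log\Exp\bigl[\E^{T\xi_T(f)}\bigr]\,;
\end{equation}
see \cite{FM} and the survey \cite{BB}. Under a uniform Lyapunov condition, Arapostathis, Biswas and Saha \cite{ABS} showed that the optimal value is the generalized principal eigenvalue $\lambda^*_-(f)$ of the Bellman operator, and they characterized the optimal stationary Markov controls. Other structural hypotheses are treated in \cite{AB,AP}. In the absence of such hypotheses the eigenvalue can be strictly smaller than the value, even when there is no control \cite[Example~3.1]{ABS}.

A main reason for using \eqref{E-rs} is that it bounds the probabilities of rare events, and several authors have optimized these probabilities directly. Dupuis and Kushner \cite{DK} did so for exit problems with small noise. For the growth rate of a portfolio, Pham \cite{Pham}, Hata, Nagai and Sheu \cite{HNS}, and Nagai \cite{Nagai} expressed the optimal rate of a one-sided event as a Legendre transform of the risk-sensitive value. Their arguments use the convexity and differentiability of this value in the risk parameter. For a general model the value is an infimum of convex functions, and need have neither property. The work closest in spirit to ours is that of Shimkin \cite{Shimkin}. He bounded the large deviations of the sample mean of a controlled i.i.d.\ sequence uniformly over all policies, and found that stationary policies are extremal in many cases but not in all. Budhiraja, Waterbury and Zoubouloglou \cite{BWZ} proved a large deviation principle (LDP) for finite-state chains that depend on their empirical measure in a prescribed way. We know of no published description of the set of all attainable rate functions.

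Our main result, Theorem~\ref{T2.1}, is such a description. It states that \emph{a lower semicontinuous $J\not\equiv\infty$ is the rate function of a local LDP for $\xi_T$ under some control if and only if $J\ge\sI$ and}
\begin{equation}\label{E-intro}
\inf_{\nu\in\cP}\,\bigl[J\bigl((1-s)\mu+s\nu\bigr)-s\,\nu(f)\bigr]\;\le\;(1-s)J(\mu)-s\,\lambda^*_-(f)
\end{equation}
\emph{for all $\mu\in\cP$, $s\in(0,1)$, and bounded continuous $f$.} Here $\sI$ is the Donsker--Varadhan functional of the controlled generator, defined in \eqref{E-DV}. Nothing is assumed beyond the standard conditions for the well-posedness of \eqref{E-sde}. Thus the eigenvalue $\lambda^*_-$ has an exact meaning for the control problem also when it differs from the risk-sensitive value. The rate functions of full LDPs are characterized in the same way, with a second eigenvalue $\lambda^\circ$ in place of $\lambda^*_-$.

When $J$ has compact sublevel sets, \eqref{E-intro} is equivalent to the Hamilton--Jacobi inequality
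\begin{equation*}
J(\mu)\;\le\;\mu(f)-\lambda^*_-(f)\qquad\text{for every subgradient $f$ of $J$ at $\mu$}
\end{equation*}
(Proposition~\ref{P2.1}). This local condition takes the place of Legendre duality. The solutions need not be convex, and some of them are not dominated by any convex solution (Example~\ref{Ex4.2}).

Several ideas in the proof come from game theory. Our controller steers the empirical measure by the method of Blackwell's approachability theorem \cite{Blackwell}, in a form akin to the extremal aiming of Krasovskii and Subbotin \cite{KS}. Condition \eqref{E-intro} plays the part of Blackwell's geometric condition, whose necessity for nonconvex targets was proved by Spinat \cite{Spinat}; see also \cite{ASQS}, and \cite{SS} for Markovian systems. In our problem the exponential moments must be controlled on a noncompact space, with no recurrence and with no way to compare different eigenfunctions at infinity. We deal with this by changing the control only inside slowly growing balls, and by leaving long excursions out of the controller's record. The matching lower bound comes from an initial phase of random length, during which the controller helps a chosen deviation to occur.

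In short, the contributions are the classification in Theorem~\ref{T2.1}, and three consequences for models that satisfy the Lyapunov condition of \cite{ABS}. Theorem~\ref{T3.1} gives optimal controls when $\xi_T(f)$ in \eqref{E-rs} is replaced by an arbitrary bounded continuous functional of $\xi_T$. Theorem~\ref{T4.1} shows that, for running costs, the Legendre duality mentioned above holds for all convex events, without convexity or differentiability of the value. Theorem~\ref{T4.2} solves the problem of keeping a time average inside an interval. Its answer contains a term that has no counterpart in the uncontrolled theory.

The standing assumptions and the notation are collected in Sections~\ref{S1.1} and~\ref{S1.2}. Section~\ref{S2} contains the results that need no stability. Section~\ref{S3} specializes them to uniformly ergodic models, and Section~\ref{S4} treats the minimization of large deviation probabilities.

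\subsection{Assumptions on the model}\label{S1.1}

Let $a\df\frac12\sigma\sigma^{\mathsf T}$. We always assume the following.
\begin{itemize}
\item[(A1)] \emph{Regularity.} The maps $b\colon\Rd\times\Act\to\Rd$ and $\sigma\colon\Rd\to\RR^{d\times d}$ are continuous, and locally Lipschitz in $x$ uniformly in $u$.
\item[(A2)] \emph{Growth.} There is a constant $C$ with $\langle b(x,u),x\rangle^++\operatorname{trace}a(x)\le C(1+\abs{x}^2)$ for all $x$ and $u$.
\item[(A3)] \emph{Nondegeneracy.} The matrix $a(x)$ is positive definite for every $x$.
\end{itemize}
A control is \emph{admissible} if it is progressively measurable for a complete right continuous filtration $\{\sF_t\}$ with respect to which $W$ is a Brownian motion. The probability space may depend on the control, so independent randomization is allowed. We write $\Uadm$ for the class of admissible controls. Under each of them \eqref{E-sde} has a unique solution, and this solution does not explode \cite[Theorem~2.2.4]{book}. A \emph{stationary Markov control} is a Borel map $v\colon\Rd\to\Act$, and the equation with $U_t=v(X_t)$ has a unique strong solution \cite{GK}. The controls that we construct switch between stationary Markov controls at a locally finite sequence of stopping times, and are therefore admissible. The initial state $x$ is arbitrary and fixed.

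\subsection{Notation}\label{S1.2}

We write $B_R$ for the open ball of radius $R$ about the origin, and $\tau_R$ for the exit time of $X$ from it. Let $C_b$ be the space of bounded continuous functions on $\Rd\times\Act$. Let $\fL$ be the class of continuous $\ell\colon\Rd\to[0,\infty)$ with $\ell(x)\to\infty$ as $\abs x\to\infty$. We abbreviate $\int f(X_t,U_t)\,\D t$ to $\int f\,\D t$, and denote by $\xi_{S,T}$ the empirical measure over $[S,T]$. The generator is
\begin{equation*}
\cL_uV\df a^{ij}\partial_{ij}V+b^i(\cdot,u)\,\partial_iV\,.
\end{equation*}
For a stationary Markov control $v$, we obtain $\cL_v$ and $f_v$ by putting $u=v(x)$. Functions to which $\cL_u$ is applied belong to the Sobolev space $\Sobl^{2,d}$, and differential inequalities hold almost everywhere. Such inequalities yield sub- and supermartingales by the It\^o--Krylov formula \cite[p.~122]{Krylov}, which we use without further comment.

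The space $\cP$ carries the topology of weak convergence. For $\ell\in\fL$ the sets $\{\mu:\mu(\ell)\le N\}$ are compact. A \emph{rate function} is a lower semicontinuous map $J\colon\cP\to[0,\infty]$, and it is \emph{good} if its sublevel sets are compact. We put $J^*(f)\df\sup_{\mu\in\cP}[\mu(f)-J(\mu)]$.

Fix compactly supported $\varphi_j\in C_b$ with $\sum_j\norm{\varphi_j}_\infty^2\le1$, whose span is dense in the continuous functions vanishing at infinity. For a finite signed measure $m$, with total variation norm $\abs m$, let
\begin{equation*}
\norm m^2\df\sum_jm(\varphi_j)^2\,,\qquad\sfK m\df\sum_jm(\varphi_j)\,\varphi_j\,.
\end{equation*}
Then $\norm{\sfK m}_\infty\le\norm m\le\abs m$, the norm $\norm\cdot$ metrizes $\cP$, and
\begin{equation}\label{E-sq}
\norm{m+m'}^2=\norm m^2+2\,m'(\sfK m)+\norm{m'}^2\,.
\end{equation}
By the Cauchy--Schwarz inequality, the set $\cF_k\df\{\sfK m:\norm m\le k\}$ is totally bounded in $C_b$.

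\section{General results}\label{S2}

\subsection{Principal eigenvalues and exponential functionals}

For a continuous function $f$ on $\Rd\times\Act$ define
\begin{equation*}
\cG^f_-V\df\min_{u\in\Act}\,\bigl[\cL_uV+f(\cdot,u)V\bigr]\,,\qquad
\cG^f_+V\df\max_{u\in\Act}\,\bigl[\cL_uV+f(\cdot,u)V\bigr]\,.
\end{equation*}

\begin{definition}\label{D2.1}
For $f\in C_b$ let
\begin{align*}
\lambda^*_\pm(f)&\df\inf\,\bigl\{\lambda:\ \cG^f_\pm V\le\lambda V\text{ on $\Rd$ for some }V>0\bigr\}\,,\\
\lambda^\circ(f)&\df\inf\,\bigl\{\lambda:\ \cG^f_-V+\ell V\le\lambda V\text{ on $\Rd$ for some $V\ge1$ and $\ell\in\fL$}\bigr\}\,,
\end{align*}
with $\inf\varnothing=\infty$. The \emph{Donsker--Varadhan functional} is
\begin{equation}\label{E-DV}
\sI(\mu)\df\sup_{f\in C_b}\,\bigl[\mu(f)-\lambda^*_+(f)\bigr]\,,\qquad\mu\in\cP\,.
\end{equation}
\end{definition}

For a linear operator, $\lambda^*_\pm$ is up to sign the generalized principal eigenvalue of \cite{BNV,BR}. Deleting $\ell$ from the definition of $\lambda^\circ$ gives, again up to sign, the eigenvalue $\lambda_1''$ of \cite{BR}, whose probabilistic meaning is studied in \cite{MT}. Clearly $\lambda^*_-\le\lambda^\circ$. The choice $V=1$ gives $\lambda^*_\pm(f)\le\sup f$, and hence $\sI\ge0$.

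The eigenvalues $\lambda^*_\pm$ are finite by Lemma~\ref{L2.1} below. All three eigenvalues are monotone in $f$ and commute with the addition of constants. Therefore $\lambda^\circ$ is either finite everywhere or identically $\infty$, and each finite $\Lambda\in\{\lambda^*_\pm,\lambda^\circ\}$ satisfies
\begin{equation}\label{E-lip}
\inf\,(f-g)\;\le\;\Lambda(f)-\Lambda(g)\;\le\;\sup\,(f-g)\,.
\end{equation}

\begin{example}
Let $\D X_t=U_tX_t\,\D t+\sqrt2\,\D W_t$ with $\Act=[-1,1]$. The function $\E^{-x^2/2}$ with $u=1$ shows that $\lambda^*_-(0)\le-1$. The functions $\E^{\epsilon x^2}$ with $u=-1$ show that $\lambda^\circ(0)\le0$. In every model $\lambda^\circ(0)\ge0$, because $\E^{-\lambda t}V(X_t)$ cannot be a supermartingale when $V\ge1$ and $\lambda<0$. So here $\lambda^*_-$ and $\lambda^\circ$ are finite and different.
\end{example}

By \cite[Theorem~1.1]{QS}, for every continuous $f$, every $R>0$ and either sign, there are a number $\hat\lambda^\pm_R(f)$ and a function $\widehat V\in\Sobl^{2,p}(B_R)\cap C(\bar B_R)$, $p<\infty$, such that
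\begin{equation*}
\cG^f_\pm\widehat V=\hat\lambda^\pm_R(f)\,\widehat V\ \text{ and }\ \widehat V>0\ \text{ in }B_R\,,\qquad\widehat V=0\ \text{ on }\partial B_R\,.
\end{equation*}

We use the following \emph{compactness argument} several times. Let $V_n>0$ solve $\cG^{g_n}_\pm V_n=0$ on domains that exhaust $\Rd$. Suppose that the $g_n$ are locally uniformly bounded, and that each $V_n$ equals $1$ somewhere in a fixed compact set. A measurable selector turns each equation into a linear one. Harnack's inequality and interior estimates \cite[Chapters~8 and~9]{GT} then give a subsequence that converges to a positive function, in $C^1_{\mathrm{loc}}$ and weakly in $\Sobl^{2,p}$. Since $a$ does not depend on $u$, the equation passes to the limit when $g_n$ converges locally uniformly.

\begin{lemma}\label{L2.1}
If $V$ is positive and continuous on $\bar B_R$, and $\cG^f_\pm V\le\lambda V$ in $B_R$, then $\hat\lambda^\pm_R(f)\le\lambda$. For $f\in C_b$ we have $\hat\lambda^\pm_R(f)\nearrow\lambda^*_\pm(f)$ as $R\to\infty$.
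\end{lemma}

\begin{proof}
For the minus sign let $v$ be a minimizing selector for $V$, and for the plus sign let it be a maximizing selector for $\widehat V$. In both cases $\cL_vV+f_vV\le\lambda V$ and $\cL_v\widehat V+f_v\widehat V\ge\hat\lambda^\pm_R(f)\widehat V$. For the process started at $0$ under $v$, this gives
\begin{equation*}
\E^{\hat\lambda^\pm_R(f)T}\,\widehat V(0)\le\Exp\Bigl[\E^{\int_0^Tf\,\D t}\,\widehat V(X_T)\Ind_{\{T<\tau_R\}}\Bigr]\le\Bigl(\max_{\bar B_R}\widehat V/V\Bigr)\E^{\lambda T}V(0)\qquad\forall\,T>0\,.
\end{equation*}
This proves the first claim. It follows that $\hat\lambda^\pm_R(f)$ is nondecreasing in $R$ and is at most $\lambda^*_\pm(f)$. The compactness argument gives a positive eigenfunction on $\Rd$ for the limit of these numbers, so the limit is at least $\lambda^*_\pm(f)$.
\end{proof}

The next lemma bounds exponential functionals from below under every control. The two eigenvalues correspond to the two signs of a perturbation at infinity.

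\begin{lemma}\label{L2.2}
Let $f\in C_b$, $\lambda\in\RR$, and $U\in\Uadm$.
\begin{enumerate}[(a)]
\item If $\lambda<\lambda^*_-(f)$, then there are $\ell\in\fL$ and constants $c_r>0$ such that, for all $r,T>0$ and all stopping times $\tau$,
\begin{equation*}
\Exp\Bigl[\E^{\int_\tau^T(f-\ell)\,\D t}\Bigm|\sF_\tau\Bigr]\ge c_r\,\E^{\lambda(T-\tau)}\quad\text{on }\{\tau\le T,\ \abs{X_\tau}\le r\}\,.
\end{equation*}
\item If $\lambda<\lambda^\circ(f)$, then for every $\ell\in\fL$ there is $c>0$ such that
\begin{equation*}
\Exp\Bigl[\E^{\int_S^T(f+\ell)\,\D t}\Bigm|\sF_S\Bigr]\ge c\,\E^{\lambda(T-S)}\qquad\text{for }0\le S\le T\,.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $R$ with $\hat\lambda^-_R(f)>\lambda$, and let $\ell(x)=(\abs x-R)^+$. Let $\widehat V$ be the Dirichlet eigenfunction of $\cG^{f-\ell}_-$ on $B_{R'}$, where $R'>R\vee r$. Since $\ell=0$ on $B_R$, its eigenvalue exceeds $\lambda$ by Lemma~\ref{L2.1}. Hence $\exp\bigl(\int_\tau^t(f-\ell-\lambda)\,\D s\bigr)\widehat V(X_t)$, stopped at the first exit from $B_{R'}$ after $\tau$, is a bounded submartingale on $[\tau,T]$. The claim follows with $c_r=\min_{\bar B_r}\widehat V/\max\widehat V$.

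(b) Let $F=\norm f_\infty$, and for $M>\abs\lambda+F$ let $g=f+\ell\wedge M$. It suffices to find one $M$ and a function $V$, bounded above and away from zero, such that $\cG^g_-V\ge\lambda V$ on $\Rd$. Indeed, $\exp\bigl(\int_0^t(g-\lambda)\,\D s\bigr)V(X_t)$ is then a submartingale, and we may take $c=\inf V/\sup V$.

We use the discounted equation of Fleming and McEneaney \cite{FM}, in the form
\begin{equation}\label{E-disc}
\cG^g_-V=\alpha V\log V\,,\qquad\alpha\in(0,1)\,.
\end{equation}
The constant $\E^{-F/\alpha}$ is a subsolution, and the constant $\E^{(F+M)/\alpha}$ is a supersolution. The equation is semilinear, and its nonlinearity is continuous and grows linearly in the gradient. By the method of sub- and supersolutions \cite{AC}, it has a solution $V_R$ in $B_R$ that lies between these constants and equals the larger one on $\partial B_R$.

Suppose that $\alpha\log\min V_R<\lambda$. Then the minimum is attained at an interior point $x_0$, and we claim that $x_0$ lies in the compact set $K\df\{\ell\le\abs\lambda+F\}$. Otherwise $g>\lambda>\alpha\log V_R$ near $x_0$. A minimizing selector $v$ then satisfies $\cL_vV_R<0$ near $x_0$, which contradicts the strong maximum principle \cite[Theorem~9.6]{GT}.

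Letting $R\to\infty$ along a subsequence, we obtain a solution $V_\alpha$ of \eqref{E-disc} on $\Rd$, lying between the two constants, for which one of the following holds:
\begin{enumerate}[(i)]
\item $\alpha\log V_\alpha\ge\lambda$ on $\Rd$;
\item $V_\alpha$ attains its infimum $m_\alpha$ in $K$, and $-F\le\alpha\log m_\alpha\le\lambda$.
\end{enumerate}
If (i) holds for some $\alpha$ and $M$, the proof is complete. Suppose that (ii) holds for all of them. Since $\abs{\alpha\log V_\alpha}\le F+M$, the compactness argument applies to $V_\alpha/m_\alpha$ as $\alpha\to0$ with $M$ fixed. In particular $\alpha\log(V_\alpha/m_\alpha)\to0$ locally uniformly. We obtain $V^M\ge1$ with $\min_KV^M=1$ and $\cG^g_-V^M=\lambda_MV^M$, where $\lambda_M\in[-F,\lambda]$. A second application, with $M\to\infty$, gives $V\ge1$ with $\cG^f_-V+\ell V\le\lambda V$. This contradicts $\lambda<\lambda^\circ(f)$.
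\end{proof}

\subsection{Summary of results}

The \emph{upper rate function} of $U\in\Uadm$ is
\begin{equation}\label{E-JU}
J^U(\mu)\df-\lim_{r\searrow0}\;\limsup_{T\to\infty}\;\frac1T\log\Prob\bigl(\norm{\xi_T-\mu}<r\bigr)\,.
\end{equation}
It is a rate function. For open sets $O$ and compact sets $\sK$, the definition and a finite covering give
\begin{equation}\label{E-JUb}
\limsup_{T\to\infty}\frac1T\log\Prob(\xi_T\in O)\ge-\inf_OJ^U\,,\qquad
\limsup_{T\to\infty}\frac1T\log\Prob(\xi_T\in\sK)\le-\inf_\sK J^U\,.
\end{equation}

We say that $U$ obeys the \emph{local LDP} with rate function $J$ if $J^U=J$ and \eqref{E-JU} is unchanged when $\limsup$ is replaced by $\liminf$. This implies the weak LDP of \cite{DZ}. We say that $U$ obeys the \emph{full LDP} with a good rate function $J$ if, for all open $O$ and all closed $A$,
\begin{equation*}
\liminf_{T\to\infty}\frac1T\log\Prob(\xi_T\in O)\ge-\inf_OJ\,,\qquad
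\limsup_{T\to\infty}\frac1T\log\Prob(\xi_T\in A)\le-\inf_AJ\,.
\end{equation*}
The full LDP implies the local LDP with the same rate function.

\begin{definition}
Let $\Lambda$ be $\lambda^*_-$ or $\lambda^\circ$. A rate function $J\not\equiv\infty$ is \emph{$\Lambda$-viable} if
\begin{equation}\label{E-via}
\inf_{\nu\in\cP}\,\bigl[J\bigl((1-s)\mu+s\nu\bigr)-s\,\nu(f)\bigr]\;\le\;(1-s)J(\mu)-s\,\Lambda(f)
\end{equation}
for all $f\in C_b$, all $s\in(0,1)$, and all $\mu$ with $J(\mu)<\infty$.
\end{definition}

To interpret \eqref{E-via}, suppose that the deviation $\mu$ has occurred during $[0,(1-s)T]$. Whatever the controller does next, the functional $\E^{\int f\D t}$ over the remaining time has mean at least about $\E^{sT\Lambda(f)}$. So some continuation $\nu$ has conditional probability at least about $\E^{-sT(\nu(f)-\Lambda(f))}$. The main theorem says that this and the bound $J\ge\sI$ are the only restrictions.

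\begin{theorem}\label{T2.1}
Assume \textup{(A1)--(A3)}, and let $J$ be a rate function on $\cP$.
\begin{enumerate}[(a)]
\item Some admissible control obeys the local LDP with rate function $J$ if and only if $J\ge\sI$ and $J$ is $\lambda^*_-$-viable.
\item Suppose that $J$ is good. Some admissible control obeys the full LDP with rate function $J$ if and only if $J\ge\sI$ and $J$ is $\lambda^\circ$-viable.
\end{enumerate}
Moreover, for every $U\in\Uadm$ the function $J^U$ satisfies the conditions in \textup{(a)}.
\end{theorem}

\begin{proof}
Necessity and the last assertion are proved in Lemmas~\ref{L2.3} and~\ref{L2.4}. Sufficiency is Lemma~\ref{L2.7}.
\end{proof}

For convex functions the conditions take a simple form.

\begin{corollary}\label{C2.1}
Every $\Lambda$-viable $J$ satisfies $J^*\ge\Lambda$, and every convex rate function with $J^*\ge\Lambda$ is $\Lambda$-viable. Hence a convex rate function $J$ is that of a local LDP under some admissible control if and only if
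\begin{equation*}
\lambda^*_-(f)\le J^*(f)\le\lambda^*_+(f)\qquad\forall\,f\in C_b\,.
\end{equation*}
This holds in particular for $J=\sI$.
\end{corollary}

\begin{proof}
Subtracting $(1-s)\mu(f)$ from \eqref{E-via} gives $-J^*(f)\le(1-s)(J(\mu)-\mu(f))-s\Lambda(f)$, and we let $s\nearrow1$. If $J$ is convex, the left side of \eqref{E-via} is at most $(1-s)J(\mu)-sJ^*(f)$, which gives the converse. By \eqref{E-DV}, the inequalities $J\ge\sI$ and $J^*\le\lambda^*_+$ are equivalent. Finally, $\sI^*\ge(J^U)^*\ge\lambda^*_-$ for any $U\in\Uadm$.
\end{proof}

\begin{remark}
If $\Act$ is a single point, there is only one control, and Corollary~\ref{C2.1} is the weak form of the Donsker--Varadhan theorem. By Theorem~\ref{T2.1}\,(b) and Lemma~\ref{L3.1} below, the full LDP then holds exactly when $\lambda^\circ$ is finite. This should be compared with Wu's criterion of hyper-exponential recurrence \cite{Wu}.
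\end{remark}

\subsection{Proof of Theorem~\ref{T2.1}: necessity}

Since no recurrence is assumed, we need a time at which the process is known to be in a fixed ball. Given $\mu\in\cP$ and $\delta\in(0,1)$, choose $r$ with $\mu(B_r\times\Act)>1-\delta$. Define an open neighborhood of $\mu$ and, for $S>0$, a stopping time by
\begin{equation}\label{E-Od}
\begin{aligned}
O_\delta&\df\bigl\{\nu:\ \norm{\nu-\mu}<\delta,\ \nu(B_r\times\Act)>1-\delta\bigr\}\,,\\
\tau&\df\inf\,\bigl\{t\ge(1-\delta)S:\ \abs{X_t}\le r\bigr\}\,.
\end{aligned}
\end{equation}
If $\xi_S\in O_\delta$, then $\tau\le S$. If $\tau\le S$, then $\norm{\xi_\tau-\xi_S}\le2\delta$.

\begin{lemma}\label{L2.3}
For every $U\in\Uadm$ we have $J^U\ge\sI$ and $J^U\not\equiv\infty$.
\end{lemma}

\begin{proof}
Let $f\in C_b$ and $V>0$ satisfy $\cG^f_+V\le\lambda V$. Then $\exp\bigl(\int_0^t(f-\lambda)\,\D s\bigr)V(X_t)$ is a supermartingale. Stopping it at $\tau\wedge S$ gives
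\begin{equation*}
V(x)\ge\Bigl(\min_{\bar B_r}V\Bigr)\,\E^{S[\mu(f)-\lambda-\delta(1+\norm f_\infty+\abs\lambda)]}\;\Prob\bigl(\xi_S\in O_\delta,\ \xi_S(f)>\mu(f)-\delta\bigr)\,.
\end{equation*}
Letting $S\to\infty$ and then $\delta\to0$, we get $J^U(\mu)\ge\mu(f)-\lambda$. Hence $J^U\ge\sI$.

Now apply Lemma~\ref{L2.2}\,(a) with $f=0$ at time $0$. It gives $\Exp[\E^{-T\xi_T(\ell)}]\ge c\,\E^{\lambda T}$ for some $\ell\in\fL$, $\lambda\in\RR$ and $c>0$. Thus $\Prob(\xi_T(\ell)\le N)\ge c\,\E^{\lambda T}-\E^{-NT}$. For $N>\abs\lambda$, the second inequality in \eqref{E-JUb} shows that $\inf J^U\le-\lambda$.
\end{proof}

\begin{lemma}\label{L2.4}
For every $U\in\Uadm$ the function $J^U$ is $\lambda^*_-$-viable. If $U$ obeys a full LDP, then $J^U$ is $\lambda^\circ$-viable.
\end{lemma}

\begin{proof}
Write $J=J^U$, and let $\Lambda$ be the eigenvalue in question. Fix $f\in C_b$, $s\in(0,1)$, a measure $\mu$ with $J(\mu)<\infty$, and a real number $\lambda<\Lambda(f)$. Put $S=(1-s)T$ and $\gamma=s\lambda-(1-s)J(\mu)$. We claim that there is a compact set $\sK\subset\cP$ such that, for every open neighborhood $O$ of $\mu$,
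\begin{equation}\label{E-claim}
\limsup_{T\to\infty}\;\frac1T\log\Exp\Bigl[\E^{\int_S^Tf\,\D t}\,\Ind_{\{\xi_S\in O,\ \xi_{S,T}\in\sK\}}\Bigr]\;\ge\;\gamma\,.
\end{equation}

\emph{Step 1. Proof of the claim for $\Lambda=\lambda^*_-$.} Take $\ell$ from Lemma~\ref{L2.2}\,(a). Let $\delta$ be so small that $O$ contains the ball of radius $5\delta$ about $\mu$. With the notation \eqref{E-Od}, the event $\Gamma=\{\tau\le S,\ \norm{\xi_\tau-\mu}<3\delta\}$ belongs to $\sF_\tau$, and
$\{\xi_S\in O_\delta\}\subset\Gamma\subset\{\xi_S\in O\}$. Therefore
\begin{align*}
\Exp\Bigl[\E^{\int_S^T(f-\ell)\,\D t}\,\Ind_{\{\xi_S\in O\}}\Bigr]
&\ge\E^{-\delta T\norm f_\infty}\,\Exp\Bigl[\E^{\int_\tau^T(f-\ell)\,\D t}\,\Ind_\Gamma\Bigr]\\
&\ge c_r\,\E^{s\lambda T-\delta T(\norm f_\infty+\abs\lambda)}\,\Prob(\xi_S\in O_\delta)\,.
\end{align*}
By \eqref{E-JUb}, and since $\delta$ is arbitrary, the upper exponential rate of the left side is at least $\gamma$. The event $\{\xi_{S,T}(\ell)>N\}$ contributes at most $\E^{sT(\norm f_\infty-N)}$ to it. So \eqref{E-claim} holds with $\sK=\{\nu:\nu(\ell)\le N\}$ as soon as $s(\norm f_\infty-N)<\gamma$.

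\emph{Step 2. Proof of the claim for $\Lambda=\lambda^\circ$.} The sets $\{\nu:\nu(B_R^c\times\Act)\ge2^{-j}\}$ are closed, and for large $R$ they miss any given sublevel set of $J$. By the full LDP there is $R_j\ge j$ such that
\begin{equation*}
\Prob\bigl(\xi_T(B_{R_j}^c\times\Act)\ge2^{-j}\bigr)\le\E^{-2^jT}
\end{equation*}
for all large $T$. Since $X$ does not explode, we can enlarge $R_j$ so that this holds for all $T>0$. Then $\Exp\bigl[\exp\bigl(2^jT\xi_T(B^c_{R_j}\times\Act)\bigr)\bigr]\le\E^T+1$. The function $\ell(x)=\sum_{j\ge1}1\wedge(\abs x-R_j)^+$ belongs to $\fL$, and Jensen's inequality with weights $2^{-j}$ gives
\begin{equation}\label{E-ell}
\Exp\bigl[\E^{T\xi_T(\ell)}\bigr]\le\E^T+1\qquad\forall\,T>0\,.
\end{equation}
Apply Lemma~\ref{L2.2}\,(b) with $\epsilon\ell$, where $\epsilon\in(0,1)$, and then H\"older's inequality. This gives
\begin{equation*}
c\,\E^{s\lambda T}\,\Prob(\xi_S\in O)\le\E^{\epsilon T\norm f_\infty}\Bigl(\Exp\Bigl[\E^{\int_S^Tf\,\D t}\,\Ind_{\{\xi_S\in O\}}\Bigr]\Bigr)^{1-\epsilon}\bigl(\E^T+1\bigr)^\epsilon\,.
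\end{equation*}
Letting $T\to\infty$ and then $\epsilon\to0$, we obtain \eqref{E-claim} without the restriction on $\xi_{S,T}$. By \eqref{E-ell} we have $\Prob(\xi_{S,T}(\ell)>N)\le2\E^{T-sNT}$. So we may again take $\sK=\{\nu:\nu(\ell)\le N\}$, with $N$ large and independent of $O$.

\emph{Step 3. Conclusion.} Let $\rho>\sup_{\nu\in\cP}\bigl[s\nu(f)-J((1-s)\mu+s\nu)\bigr]$. Note that $\xi_T=(1-s)\xi_S+s\xi_{S,T}$ and $\int_S^Tf\,\D t=sT\xi_{S,T}(f)$. By \eqref{E-JU}, for each $\nu\in\sK$ there are open neighborhoods $O_\nu$ of $\mu$ and $O'_\nu$ of $\nu$ such that
\begin{equation*}
\limsup_{T\to\infty}\;\frac1T\log\Exp\Bigl[\E^{\int_S^Tf\,\D t}\,\Ind_{\{\xi_S\in O_\nu,\ \xi_{S,T}\in O'_\nu\}}\Bigr]<\rho\,.
\end{equation*}
Cover $\sK$ by finitely many sets $O'_\nu$, and let $O$ be the intersection of the corresponding $O_\nu$. Then \eqref{E-claim} gives $\gamma<\rho$. Letting $\rho$ decrease to the supremum and $\lambda$ increase to $\Lambda(f)$, we obtain \eqref{E-via}. In particular $\Lambda(f)$ is finite.
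\end{proof}

\subsection{Proof of Theorem~\ref{T2.1}: sufficiency}

We first show that a cooperating controller can produce any $\mu$ at the cost $\sI(\mu)$. By a \emph{rule} on $[0,S]$ we mean a control that switches at deterministic times among finitely many stationary Markov controls, each choice being a Borel function of the past. A subscript on $\Prob$ or $\Exp$ indicates the initial state.

\begin{lemma}\label{L2.5}
Let $\sI(\mu)<\infty$ and $\epsilon\in(0,1]$. There is $R$ such that, for every sufficiently large $S$, some rule on $[0,S]$ satisfies
\begin{equation}\label{E-imit}
\Prob_y\bigl(\norm{\xi_S-\mu}\le\epsilon,\ \tau_R>S,\ \abs{X_S}\le1\bigr)\;\ge\;\E^{-S(\sI(\mu)+\epsilon)}\qquad\forall\,y\in\bar B_1\,.
\end{equation}
\end{lemma}

\begin{proof}
Choose $N$ with $N\epsilon^2\ge2\sI(\mu)+4$, and a finite $\frac\epsilon8$-net in $\cF_{2N}$. By Lemma~\ref{L2.1} and \eqref{E-DV}, there is $R>2$ such that
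\begin{equation*}
\hat\lambda^+_{R-1}(g)>\mu(g)-\sI(\mu)-\tfrac\epsilon8\qquad\text{for every $g$ in the net.}
\end{equation*}
Given $f\in\cF_{2N}$ and $\Delta\ge1$, let $g$ be the first point of the net within $\frac\epsilon8$ of $f$. Let $\widehat V$ be the Dirichlet eigenfunction of $\cG^g_+$ on $B_{R-1}$. On $[0,\Delta-1]$ use a maximizing selector for $\widehat V$, extended arbitrarily to $\Rd$, and on $[\Delta-1,\Delta]$ use a fixed action. During the first period $\exp\bigl(\int_0^t(g-\hat\lambda^+_{R-1}(g))\,\D s\bigr)\widehat V(X_t)$, stopped at $\tau_{R-1}$, is a martingale. During the second period the process stays in $B_R$ and ends in $B_1$ with a probability that is bounded below on $\bar B_{R-1}$, by nondegeneracy. Hence there is $c>0$, independent of $f$, $\Delta$ and $y\in\bar B_1$, such that
\begin{equation}\label{E-piece}
\Exp_y\Bigl[\E^{\int_0^\Delta(f-\mu(f))\,\D t}\,\Ind_{\{\tau_R>\Delta,\ \abs{X_\Delta}\le1\}}\Bigr]\ge c\,\E^{-\Delta(\sI(\mu)+\epsilon/2)}\,.
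\end{equation}

Divide $[0,S]$ into $n=\lfloor\sqrt S\rfloor$ intervals of length $\Delta=S/n$. Let $m_0=0$ and $m_i=i\Delta(\xi_{i\Delta}-\mu)$. On $[i\Delta,(i+1)\Delta]$ use the control just described for $f_i=-\frac NS\sfK m_i\in\cF_{2N}$. By \eqref{E-sq},
\begin{equation*}
-\frac N{2S}\norm{m_{i+1}}^2\ge-\frac N{2S}\norm{m_i}^2+\int_{i\Delta}^{(i+1)\Delta}\bigl(f_i-\mu(f_i)\bigr)\,\D t-\frac{2N\Delta^2}S\,.
\end{equation*}
Iterating \eqref{E-piece}, we obtain
\begin{equation*}
\Exp_y\Bigl[\E^{-\frac{NS}2\norm{\xi_S-\mu}^2}\,\Ind_{\{\tau_R>S,\ \abs{X_S}\le1\}}\Bigr]\ge c^n\,\E^{-2N\Delta}\,\E^{-S(\sI(\mu)+\epsilon/2)}\,.
\end{equation*}
Here $c^n\E^{-2N\Delta}=\E^{O(\sqrt S)}$, while the event $\{\norm{\xi_S-\mu}>\epsilon\}$ contributes at most $\E^{-S(\sI(\mu)+2)}$ to the left side. This proves \eqref{E-imit}.
\end{proof}

The next lemma is the main construction. It gives the whole upper bound, together with the lower bound at one prescribed point. We distinguish two cases:
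\begin{center}
Case (a): $\Lambda=\lambda^*_-$.\qquad\qquad Case (b): $\Lambda=\lambda^\circ$ and $J$ is good.
\end{center}

\begin{lemma}\label{L2.6}
Let $J$ be $\Lambda$-viable. To every $\bar\mu$ with $J(\bar\mu)<\infty$ one can attach an admissible control with the following properties.
\begin{enumerate}[(i)]
\item If $J(\mu)>\rho\ge0$, then $\mu$ has an open neighborhood $A$, not depending on $\bar\mu$, such that
\begin{equation}\label{E-ub}
\limsup_{T\to\infty}\;\frac1T\log\Prob(\xi_T\in A)<-\rho\,.
\end{equation}
\item In case \textup{(b)}, \eqref{E-ub} holds for every closed set $A$ with $\inf_AJ>\rho\ge0$.
\item If $J(\bar\mu)\ge\sI(\bar\mu)$, then $\liminf_{T\to\infty}\frac1T\log\Prob(\xi_T\in O)\ge-J(\bar\mu)$ for every open $O\ni\bar\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Viability implies that $\Lambda$ is finite.

\emph{Step 1. A library of stationary controls.} For $k\in\NN$ take a finite $\frac1k$-net in $\cF_k$. For each $g$ in the net take a supersolution $V$ as in Definition~\ref{D2.1} with $\lambda=\Lambda(g)+\frac1k$, and a minimizing selector $v$ for it. We call $(v,V)$ a library entry of level $k$. Assign to each $f\in\cF_k$ the entry of the first point of the net within $\frac1k$ of $f$. By \eqref{E-lip},
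\begin{equation}\label{E-lib}
\cL_vV+\bigl(f_v-\Lambda(f)\bigr)V\le\tfrac3k\,V\,,\qquad f-\Lambda(f)\le\gamma_k\df2k+1+\abs{\Lambda(0)}\,.
\end{equation}
In case (b) each entry of level $k$ also comes with a function $\ell\in\fL$ such that
\begin{equation}\label{E-libb}
V\ge1\,,\qquad\cL_vV\le(\gamma_k-\ell)V\,.
\end{equation}

Choose radii $1<R_1<R_2<\dotsb$ tending to infinity. In case (b) choose them so that $\ell\ge k\gamma_k$ outside $B_{R_k}$ for all entries of level at most $k$. Let $C_k\ge\gamma_k$ be a nondecreasing sequence that bounds $V$ and $1/V$ on $\bar B_{R_k}$ for all entries of level at most $k$. Choose integers $1=k_0=k_1\le k_2\le\dotsb$ tending to infinity so slowly that $k_n\le\sqrt n$ and $C_{k_n}\le C_1n$ for $n\ge1$. Put
\begin{equation*}
t_n=n^2\,,\qquad h_n=t_{n+1}-t_n\,,\qquad\sB_n=\bar B_{R_{k_n}}\,,\qquad\beta_n=\max_{j\le n}\frac{2t_j}{k_j}\,.
\end{equation*}
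Then $\beta_n$ is nondecreasing, $\beta_n\ge n^{3/2}$, and $\beta_n/t_n\to0$. We call $[t_n,t_{n+1})$ \emph{stage $n$}, and write $n(t)$ for the stage that contains $t$. Let
\begin{equation*}
D_T\df\int_0^T\Ind\{X_t\notin\sB_{n(t)}\}\,\D t\,.
\end{equation*}
Finally, fix one entry $(v_\circ,V_\circ)$ of level $1$.

\emph{Step 2. The first phase.} This phase occupies the stages before a random stage $\sfm\in\NN\cup\{\infty\}$. If $J(\bar\mu)<\sI(\bar\mu)$, we use $v_\circ$ on $[0,1)$ and put $\sfm=1$.

Suppose that $J(\bar\mu)\ge\sI(\bar\mu)$. By Lemma~\ref{L2.5} there are $n_0\ge1$ and $\epsilon_n\to0$ such that, for each $n\ge n_0$, some rule satisfies \eqref{E-imit} with $(\mu,\epsilon,R,S)=(\bar\mu,\epsilon_n,R_{k_n},h_n)$. Let $p_n(y)$ denote the probability in \eqref{E-imit}. Use $v_\circ$ up to time $t_{n_0}$. If $\abs{X_{t_{n_0}}}>1$, put $\sfm=n_0$. Otherwise apply these rules in the stages $n=n_0,n_0+1,\dotsc$, reverting to $v_\circ$ at once if $X$ reaches $\partial\sB_n$. At the end of stage $n$, toss an independent coin that shows heads with probability
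\begin{equation*}
\E^{-h_n(J(\bar\mu)+\epsilon_n)}/p_n(X_{t_n})\;\le\;1\,.
\end{equation*}
The stage is \emph{passed} if the event in \eqref{E-imit} occurred during it and the coin shows heads. The first phase ends with the first stage that is not passed, and $\sfm$ is the next stage. Then $\{\sfm>n\}\in\sF_{t_n}$, and
\begin{equation}\label{E-m}
\Prob(\sfm>n)=\Prob\bigl(\abs{X_{t_{n_0}}}\le1\bigr)\,\exp\Bigl(-\sum_{j=n_0}^{n-1}h_j\bigl(J(\bar\mu)+\epsilon_j\bigr)\Bigr)\,,\qquad n\ge n_0\,.
\end{equation}
The first factor is positive by nondegeneracy.

In both situations there are a constant $C$ and a deterministic sequence $e_n=o(t_n)$ such that
\begin{equation}\label{E-phase1}
\Prob(\sfm>n)\le C\E^{-t_nJ(\bar\mu)}\,,\qquad t_{\sfm\wedge n}\,\norm{\xi_{t_{\sfm\wedge n}}-\bar\mu}\le e_n\,.
\end{equation}
In the second situation one can take $e_n=2t_{n_0}+\sum_{n_0\le j<n}\epsilon_jh_j+2h_n$. On $\{\sfm>n(T)\}$ it follows that $\norm{\xi_T-\bar\mu}$ is bounded by a deterministic quantity that tends to $0$. Together with \eqref{E-m}, this proves (iii), whatever is done in the second phase.

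\emph{Step 3. The second phase.} For a nonzero finite positive measure $z$ and $n\ge1$, let
\begin{equation}\label{E-Phi}
\Phi_n(z)\df\inf_{\mu\in\cP}\,\Bigl[\abs z\,J(\mu)+\frac{\norm{z-\abs z\mu}^2}{2\beta_n}\Bigr]\,.
\end{equation}
The graph of $J$ over $\{J<\infty\}$ is separable, so the infimum may be restricted to a fixed countable set. In particular, a measure that attains it within $1$ can be chosen as a Borel function of $z$.

The controller keeps a record $z_n$, which is a positive measure with $0<\abs{z_n}\le t_n$. For $1\le n\le\sfm$ put $z_n=t_n\bar\mu$. At the beginning of a stage $n\ge\sfm$, choose $\mu_n$ that attains $\Phi_n(z_n)$ within $1$, and let
\begin{equation*}
f_n\df\beta_n^{-1}\,\sfK\bigl(z_n-\abs{z_n}\mu_n\bigr)\,.
\end{equation*}
Since $2t_n/\beta_n\le k_n$, we have $f_n\in\cF_{k_n}$. If $X$ does not visit $\sB_n$ during stage $n$, keep the current control and put $z_{n+1}=z_n$. Otherwise let $\eta_n$ and $\eta_n'$ be the first and the last time in $[t_n,t_{n+1}]$ at which $X$ is in $\sB_n$. At time $\eta_n$ switch to the entry of level $k_n$ assigned to $f_n$, and at time $t_{n+1}$ put
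\begin{equation*}
z_{n+1}=z_n+\int_{\eta_n}^{\eta_n'}\delta_{(X_t,U_t)}\,\D t\,.
\end{equation*}
This completes the definition of the control. The times left out of the record are counted by $D$. So by \eqref{E-phase1},
\begin{equation}\label{E-record}
t_n-\abs{z_n}\le D_{t_n}\,,\qquad\norm{z_n-t_n\xi_{t_n}}\le D_{t_n}+e_n\,.
\end{equation}

\emph{Step 4. An exponential estimate.} We claim that
\begin{equation}\label{E-key}
\Exp\bigl[\E^{\Phi_n(z_n)}\bigr]\le\E^{o(t_n)}\,.
\end{equation}
Let $n\ge\sfm$, and write $t=\abs{z_n}$, $\zeta=z_{n+1}-z_n$ and $h=\abs\zeta$. If $h>0$, then \eqref{E-via} with $s=h/(t+h)$ provides $\nu\in\cP$ such that
\begin{equation*}
(t+h)\,J\Bigl(\frac{t\mu_n+h\nu}{t+h}\Bigr)\le t\,J(\mu_n)+h\bigl(\nu(f_n)-\Lambda(f_n)\bigr)+1\,.
\end{equation*}
By \eqref{E-sq} and $\beta_{n+1}\ge\beta_n$,
\begin{equation*}
\frac{\norm{z_{n+1}-t\mu_n-h\nu}^2}{2\beta_{n+1}}\le\frac{\norm{z_n-t\mu_n}^2}{2\beta_n}+\zeta(f_n)-h\,\nu(f_n)+\frac{2h^2}{\beta_n}\,.
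\end{equation*}
When we add these inequalities, the terms $\nu(f_n)$ cancel. We obtain the pathwise bound
\begin{equation}\label{E-step}
\Phi_{n+1}(z_{n+1})\le\Phi_n(z_n)+\zeta(f_n)-h\,\Lambda(f_n)+2+\frac{2h_n^2}{\beta_n}\,,
\end{equation}
which is also true if $h=0$.

Let $\Theta_n=\exp\bigl(\zeta(f_n)-h\Lambda(f_n)-3h/k_n\bigr)$. Since $\eta_n'$ is not a stopping time, we estimate $\Theta_n$ by a maximal inequality. If $(v,V)$ is the entry chosen at $\eta_n$, then by \eqref{E-lib} the process
\begin{equation*}
M_t=\exp\Bigl(\int_{\eta_n}^t\bigl(f_n-\Lambda(f_n)-\tfrac3{k_n}\bigr)\,\D s\Bigr)V(X_t)\,,\qquad\eta_n\le t\le t_{n+1}\,,
\end{equation*}
is a positive supermartingale. It satisfies $M_{\eta_n}\le C_{k_n}$ and $\Theta_n\le C_{k_n}\sup_tM_t$. If $\sB_n$ is not visited, then $\Theta_n=1$. Hence $\Prob(\Theta_n>y\mid\sF_{t_n})\le C_{k_n}^2/y$ for $y\ge1$. Also $\Theta_n\le\exp(\gamma_{k_n}h_n)$. Integrating in $y$, we get
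\begin{equation*}
\Exp[\Theta_n\mid\sF_{t_n}]\le1+C_{k_n}^2\gamma_{k_n}h_n=O(n^4)\qquad\text{on }\{\sfm\le n\}\,.
\end{equation*}
Put
\begin{equation*}
\omega_n=\sum_{j=1}^{n}\Bigl(2+\frac{2h_j^2}{\beta_j}+\frac{3h_j}{k_j}+\log\bigl(1+C_{k_j}^2\gamma_{k_j}h_j\bigr)\Bigr)=o(t_n)\,.
\end{equation*}
Since $\Phi_j(t_j\bar\mu)\le t_jJ(\bar\mu)$, iterating \eqref{E-step} and using \eqref{E-phase1} gives
\begin{equation*}
\Exp\bigl[\E^{\Phi_n(z_n)}\Ind_{\{\sfm=j\}}\bigr]\le\Prob(\sfm>j-1)\,\E^{t_jJ(\bar\mu)+\omega_n}\le C\,\E^{h_nJ(\bar\mu)+\omega_n}\,,\qquad1\le j\le n\,.
\end{equation*}
Likewise $\Exp[\E^{\Phi_n(z_n)}\Ind_{\{\sfm>n\}}]\le C$. Summing these bounds proves \eqref{E-key}.

\emph{Step 5. Proof of \textup{(i)}.} Let $A\subset\cP$ be a Borel set, and suppose that $J\ge\rho'>0$ at all points within distance $2r$ of $A$, where $r\in(0,1)$. We claim that for $0<\delta<r/4$,
\begin{equation}\label{E-ubD}
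\limsup_{T\to\infty}\;\frac1T\log\Prob\bigl(\xi_T\in A,\ D_T\le\delta T\bigr)\le-(1-2\delta)\rho'\,.
\end{equation}
Let $T$ be large and $n=n(T)$. On the event in \eqref{E-ubD}, the bounds \eqref{E-record} give $\abs{z_n}\ge(1-2\delta)T$ and $\norm{z_n-T\xi_T}\le2\delta T$. Hence $z_n/\abs{z_n}$ is within $4\delta<r$ of $\xi_T$. So every $\mu$ either satisfies $J(\mu)\ge\rho'$ or is at distance at least $r$ from $z_n/\abs{z_n}$. Since $\beta_n=o(T)$, it follows that
\begin{equation*}
\Phi_n(z_n)\ge\min\Bigl\{\abs{z_n}\rho',\ \frac{\abs{z_n}^2r^2}{2\beta_n}\Bigr\}\ge(1-2\delta)\rho'\,T\,.
\end{equation*}
Now \eqref{E-ubD} follows from \eqref{E-key} and Markov's inequality.

Given $J(\mu)>\rho\ge0$, choose $\rho'\in(\rho,J(\mu))$, and $r\in(0,1)$ such that $J\ge\rho'$ within distance $3r$ of $\mu$. Choose $\delta<r/4$ with $(1-2\delta)\rho'>\rho$, and let $A=O_{\delta/2}$ be the neighborhood in \eqref{E-Od}. The balls $\sB_n$ exhaust $\Rd$, so for large $T$ the condition $\xi_T\in A$ implies $D_T\le\delta T$. Thus \eqref{E-ubD} gives (i).

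\emph{Step 6. Proof of \textup{(ii)}.} Write $k(t)=k_{n(t)}$ and $\chi_t=\Ind\{X_t\notin\sB_{n(t)}\}$. For an entry $(v,V)$ of level at most $k$, concavity and \eqref{E-libb} give
\begin{equation*}
\cL_vV^{1/\gamma_k}\le\bigl(1-\ell/\gamma_k\bigr)V^{1/\gamma_k}\le\bigl(1-k\,\Ind_{B^c_{R_k}}\bigr)V^{1/\gamma_k}\,.
\end{equation*}
Let $Z_t=V(X_t)^{1/\gamma_{k(t)}}$ when the entry $(v,V)$ is in use at time $t$. Let $Z_t=1$ when a rule of Lemma~\ref{L2.5} is in use; at such times $\chi_t=0$. Then $\exp\bigl(\int_0^t(k(s)\chi_s-1)\,\D s\bigr)Z_t$ is a supermartingale between the switching times and the times $t_n$.

Since $V\ge1$, neither an increase of $k(t)$ nor a switch to a rule increases $Z$. In stage $n$ there are at most two switches to a library entry. Each of them takes place in $\sB_n$, so it multiplies $Z$ by at most $C_{k_n}$. Therefore
\begin{equation*}
\Exp\Bigl[\E^{\int_0^Tk(t)\chi_t\,\D t}\Bigr]\le V_\circ(x)\,\E^T\prod_{j\le n(T)}C_{k_j}^2=\E^{T+o(T)}\,.
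\end{equation*}
As $k(t)\to\infty$, it follows that $\frac1T\log\Prob(D_T>\delta T)\to-\infty$ for every $\delta>0$.

Let $A$ be closed and $\inf_AJ>\rho'>\rho$. The compact set $\{J\le\rho'\}$ is at a positive distance from $A$. So \eqref{E-ubD} applies for all small $\delta$, and (ii) follows.
\end{proof}

It remains to obtain the lower bound at all points at once.

\begin{lemma}\label{L2.7}
The conditions in both parts of Theorem~\ref{T2.1} are sufficient.
\end{lemma}

\begin{proof}
Choose $\bar\mu_j$, $j\in\NN$, so that the points $(\bar\mu_j,J(\bar\mu_j))$ are dense in the graph of $J$ over $\{J<\infty\}$. Let $\Prob^j$ be the law under the control that Lemma~\ref{L2.6} attaches to $\bar\mu_j$.

For each rational $\rho\ge0$, cover the set $\{J>\rho\}$ by countably many of the neighborhoods in Lemma~\ref{L2.6}\,(i). In case (b) include also the closed sets $\{\mu:\dist(\mu,\{J\le\rho\})\ge1/n\}$, $n\in\NN$. On each of these $\inf J>\rho$, because $J$ is good. We obtain a countable list of pairs $(A_i,\rho_i)$ such that
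\begin{equation*}
C_{ij}\df\sup_{T\ge1}\;\E^{\rho_iT}\,\Prob^j(\xi_T\in A_i)<\infty\qquad\forall\,i,j\,.
\end{equation*}
Let $(q_j)$ be the probability vector proportional to $2^{-j}(1+\max_{i\le j}C_{ij})^{-1}$. At time $0$ draw $j$ with probability $q_j$, and then use the $j$th control.

Since $\sum_jq_jC_{ij}<\infty$, we have $\Prob(\xi_T\in A_i)=O(\E^{-\rho_iT})$ for every $i$. Hence $J^U\ge J$. In case (b), a closed set on which $\inf J>\rho$ is contained in one of the closed sets in the list, so the upper bound holds for all closed sets. Finally, for an open set $O$, Lemma~\ref{L2.6}\,(iii) gives
\begin{equation*}
\liminf_{T\to\infty}\;\frac1T\log\Prob(\xi_T\in O)\ge-\inf\,\{J(\bar\mu_j):\bar\mu_j\in O\}=-\inf_OJ\,.\qedhere
\end{equation*}
\end{proof}

\subsection{Viability as a Hamilton--Jacobi inequality}

We call $f\in C_b$ a \emph{subgradient} of $J$ at $\mu$ if $J(\mu)<\infty$ and
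\begin{equation*}
J\bigl((1-s)\mu+s\nu\bigr)\ge J(\mu)+s\bigl(\nu(f)-\mu(f)\bigr)-o(s)\qquad\text{as $s\searrow0$, uniformly in $\nu\in\cP$}\,.
\end{equation*}
The converse part of the next result adapts the proximal aiming argument of \cite[Chapter~4]{CLSW}.

\begin{proposition}\label{P2.1}
Let $\Lambda\in\{\lambda^*_-,\lambda^\circ\}$ be finite. If $J$ is $\Lambda$-viable, then
\begin{equation}\label{E-HJ}
J(\mu)\le\mu(f)-\Lambda(f)\qquad\text{whenever $f$ is a subgradient of $J$ at $\mu$}\,.
\end{equation}
Conversely, a good rate function $J\not\equiv\infty$ that satisfies \eqref{E-HJ} is $\Lambda$-viable.
\end{proposition}

\begin{proof}
For a subgradient $f$, \eqref{E-via} gives $J(\mu)-s\mu(f)-o(s)\le(1-s)J(\mu)-s\Lambda(f)$. Dividing by $s$ yields \eqref{E-HJ}.

For the converse, fix $\mu$, $f$ and $s$ as in \eqref{E-via}. Define $\Phi$ by \eqref{E-Phi}, with a constant $\beta>0$ in place of $\beta_n$. Since $J$ is good, the infimum $\Phi(z)$ is attained at some $\pi$. By \eqref{E-sq}, the function $g=\beta^{-1}\sfK(z-\abs z\pi)$ is a subgradient of $J$ at $\pi$. By \eqref{E-lip} there is a Dirac measure $\nu$ with $\nu(g-f)\le\Lambda(g)-\Lambda(f)+\beta$. Using $\pi$ as a competitor, and then \eqref{E-HJ}, we get for $0<h\le\beta^2$
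\begin{equation*}
\Phi(z+h\nu)\le\Phi(z)+h\bigl(J(\pi)+\nu(g)-\pi(g)\bigr)+\frac{2h^2}\beta\le\Phi(z)+h\bigl(\nu(f)-\Lambda(f)+3\beta\bigr)\,.
\end{equation*}
Start from $z=(1-s)\mu$ and repeat this step until the mass is $1$. We obtain $\nu_\beta\in\cP$ with
\begin{equation*}
\Phi\bigl((1-s)\mu+s\nu_\beta\bigr)\le(1-s)J(\mu)+s\bigl(\nu_\beta(f)-\Lambda(f)\bigr)+3\beta\,.
\end{equation*}
The right side stays bounded as $\beta\to0$. So the minimizers on the left stay in a compact set, and their distance from $(1-s)\mu+s\nu_\beta$ tends to $0$. Hence $\nu_\beta$ converges in $\cP$ along a subsequence, and \eqref{E-via} follows by lower semicontinuity.
\end{proof}

\section{Uniform ergodicity and existence of optimal controls}\label{S3}

From now on we impose the following condition. Up to normalization it is Assumption~4.1 of \cite{ABS}.

\begin{assumption}\label{A3.1}
There are $\Lyap\ge1$, $\ell_0\in\fL$ and a constant $\kappa_0\ge0$ such that $\max_{u\in\Act}\cL_u\Lyap\le(\kappa_0-\ell_0)\Lyap$ on $\Rd$.
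\end{assumption}

For a bounded continuous function $G\colon\cP\to\RR$ we extend the criterion \eqref{E-rs} by
\begin{equation*}
\sE^U(G)\df\limsup_{T\to\infty}\;\frac1T\log\Exp\bigl[\E^{TG(\xi_T)}\bigr]\,.
\end{equation*}

\begin{lemma}\label{L3.1}
Under Assumption~\ref{A3.1} we have $\lambda^\circ=\lambda^*_-$, and $\sI$ is good. For every $U\in\Uadm$, the upper bound in \eqref{E-JUb} holds for all closed sets, $\min J^U=0$, and
\begin{equation}\label{E-Var}
\sE^U(G)=\sup_{\cP}\,(G-J^U)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $V>0$ and a stationary Markov control $v$ satisfy $\cL_vV+f_vV\le\lambda V$. For $\epsilon\in(0,1)$ put $\Psi=V^{1-\epsilon}\Lyap^\epsilon$. Since $\cL_vV/V$ is convex in $\log V$,
\begin{equation*}
\cL_v\Psi+(f_v+\epsilon\ell_0)\Psi\le\bigl(\lambda+\epsilon(\kappa_0+\norm f_\infty+\abs\lambda)\bigr)\Psi\,.
\end{equation*}
Outside a large closed ball we have $\cL_v\Psi\le0$ and $\cL_v\Lyap\le-1$. By the second inequality the process reaches this ball almost surely. By the first and Fatou's lemma, $\Psi$ is then bounded below by its minimum on the ball. So a multiple of $\Psi$ is allowed in the definition of $\lambda^\circ(f)$. Letting $\epsilon\to0$ gives $\lambda^\circ(f)\le\lambda$, and hence $\lambda^\circ=\lambda^*_-$.

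Since $\lambda^*_+(\ell_0\wedge M)\le\kappa_0$ for all $M$, we have $\sI(\mu)\ge\mu(\ell_0)-\kappa_0$. Thus $\sI$ is good, and so is $J^U\ge\sI$. Also $\Exp[\E^{T\xi_T(\ell_0)}]\le\Lyap(x)\E^{\kappa_0T}$, so $\xi_T$ is exponentially tight. This extends the upper bound to closed sets, and the choice of the set $\cP$ gives $\min J^U=0$. In \eqref{E-Var}, the inequality $\ge$ follows from the first bound in \eqref{E-JUb}, and $\le$ is the upper bound in Varadhan's lemma \cite[Lemma~4.3.6]{DZ}.
\end{proof}

We write $\lambda^*$ for the common value of $\lambda^*_-$ and $\lambda^\circ$. Lemma~\ref{L2.2}\,(a) shows that \eqref{E-rs} is at least $\lambda^*(f)$ under every control. The minimizing selectors in the definition of $\lambda^\circ(f)$ come arbitrarily close to this bound. So $\lambda^*(f)$ is the optimal risk-sensitive value, in agreement with \cite[Theorem~4.1]{ABS}, and $\lambda^*(0)=0$.

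Let $\fJ$ be the class of $\lambda^*$-viable rate functions $J\ge\sI$. By Theorem~\ref{T2.1} and Lemma~\ref{L3.1}, it equals $\{J^U:U\in\Uadm\}$, and it is also the class of all rate functions of full LDPs.

\begin{theorem}\label{T3.1}
Let Assumption~\ref{A3.1} hold. Let $G$ be a bounded continuous function on $\cP$, and let $\{G_\alpha\}$ be any family of such functions, possibly empty. Suppose that some admissible control satisfies $\sE^U(G_\alpha)\le0$ for all $\alpha$. Then the minimum of $\sE^U(G)$ over all such controls is attained by a control that obeys a full LDP, and it equals
\begin{equation}\label{E-value}
\min\,\Bigl\{\sup_\cP\,(G-J):\ J\in\fJ,\ J\ge G_\alpha\ \ \forall\,\alpha\Bigr\}\,.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{E-Var} and the description of $\fJ$, it suffices to show that the minimum in \eqref{E-value} is attained. Let $\rho$ be the infimum and $J_n$ a minimizing sequence. Define a rate function by
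\begin{equation*}
J(\mu)\df\lim_{r\searrow0}\;\liminf_{n\to\infty}\;\inf_{\norm{\nu-\mu}<r}J_n(\nu)\,.
\end{equation*}
By the lower semicontinuity of $\sI$ and the continuity of $G$ and $G_\alpha$, we have $J\ge\sI$, $J\ge G_\alpha$ and $J\ge G-\rho$. Each $J_n$ vanishes somewhere in the compact set $\{\sI=0\}$, so $J\not\equiv\infty$.

To verify \eqref{E-via}, let $J(\mu)<\infty$. Choose $n_i\to\infty$ and $\mu_i\to\mu$ with $J_{n_i}(\mu_i)\to J(\mu)$. Choose $\nu_i$ so that $\pi_i=(1-s)\mu_i+s\nu_i$ satisfies
\begin{equation*}
J_{n_i}(\pi_i)-s\,\nu_i(f)\le(1-s)J_{n_i}(\mu_i)-s\,\lambda^*(f)+1/i\,.
\end{equation*}
Then $\sI(\pi_i)$ is bounded, so the $\pi_i$ are tight, and hence so are the $\nu_i$. Passing to the limit along a subsequence gives \eqref{E-via}. Thus $J\in\fJ$.
\end{proof}

In \cite[Theorem~4.4]{ABS} a problem with risk-sensitive constraints is solved within the class of stationary Markov controls, for linear and possibly unbounded functionals. In Theorem~\ref{T3.1} the functionals are bounded but need not be linear or convex, and the minimum is taken over all admissible controls.

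\section{Large deviations control}\label{S4}

Assumption~\ref{A3.1} remains in force. Let $c\colon\Rd\times\Act\to\RR^m$ be bounded and continuous, and put
\begin{equation*}
Y_T\df\frac1T\int_0^Tc(X_t,U_t)\,\D t\,,\qquad H(p)\df\lambda^*\bigl(\langle p,c\rangle\bigr)\,,\quad p\in\RR^m\,.
\end{equation*}
For a nonempty closed set $F\subset\RR^m$ define
\begin{equation*}
\varrho^U(F)\df-\lim_{\delta\searrow0}\;\limsup_{T\to\infty}\;\frac1T\log\Prob\bigl(\dist(Y_T,F)\le\delta\bigr)\,,\qquad\varrho(F)\df\sup_{U\in\Uadm}\varrho^U(F)\,.
\end{equation*}
Thus $\varrho(F)$ is the best decay rate of the event $\{Y_T\in F\}$ that a single control can guarantee for all large $T$. The limit in $\delta$ removes boundary effects. By \eqref{E-JUb} and Lemma~\ref{L3.1},
\begin{equation}\label{E-rho}
\varrho^U(F)=\inf_{\mu(c)\in F}J^U(\mu)\,,\qquad\text{and hence}\qquad\varrho(F)=\sup_{J\in\fJ}\;\inf_{\mu(c)\in F}J(\mu)\,.
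\end{equation}
We evaluate this expression in two cases.

\subsection{Convex events}

\begin{theorem}\label{T4.1}
If $F$ is closed and convex, then
\begin{equation*}
\varrho(F)=\sup_{p\in\RR^m}\,\Bigl[\inf_{y\in F}\,\langle p,y\rangle-H(p)\Bigr]\,,
\end{equation*}
and the supremum that defines $\varrho(F)$ may be restricted to stationary Markov controls.
\end{theorem}

\begin{proof}
Let $\rho$ denote the right side. Given $p$ and $\epsilon>0$, some stationary Markov control satisfies $\Exp[\E^{T\langle p,Y_T\rangle}]\le C\E^{T(H(p)+\epsilon)}$ for all $T$. By Markov's inequality, the supremum of $\varrho^U(F)$ over stationary Markov controls is at least $\rho$.

Now let $J\in\fJ$ and $N>0$. Let $\mu_N$ minimize $J(\mu)+\frac N2\dist^2(\mu(c),F)$. Put $y=\mu_N(c)$, let $\bar y$ be the projection of $y$ on $F$, and let $p=N(\bar y-y)$. For every $\mu$,
\begin{equation*}
J(\mu)\ge J(\mu_N)+\tfrac N2\abs{y-\bar y}^2-\tfrac N2\abs{\mu(c)-\bar y}^2=J(\mu_N)+\langle p,\mu(c)-y\rangle-\tfrac N2\abs{\mu(c)-y}^2\,.
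\end{equation*}
So $\langle p,c\rangle$ is a subgradient of $J$ at $\mu_N$. By convexity, $\langle p,\bar y\rangle=\inf_F\langle p,\cdot\rangle$. Hence \eqref{E-HJ} gives
\begin{equation*}
J(\mu_N)+N\abs{y-\bar y}^2\le\langle p,\bar y\rangle-H(p)\le\rho\,.
\end{equation*}
Since $J$ is good, letting $N\to\infty$ gives $\inf_{\mu(c)\in F}J(\mu)\le\rho$. The result follows from \eqref{E-rho}.
\end{proof}

\subsection{Keeping an average inside an interval}

\begin{theorem}\label{T4.2}
Let $m=1$, $y_1<y_2$, and $F=\RR\setminus(y_1,y_2)$. Then
\begin{equation}\label{E-window}
\varrho(F)=\sup_{p,q>0}\;\min\Bigl\{p\,y_2-H(p),\ \ -q\,y_1-H(-q),\ \ \frac{pq}{p+q}\,(y_2-y_1)\Bigr\}\,.
\end{equation}
\end{theorem}

The first two terms are the Chernoff bounds for the two tails. The third is the price of guarding against both tails with one control. It can be omitted when $H$ is convex, for then it is at least the average of the first two with weights $\frac q{p+q}$ and $\frac p{p+q}$.

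\begin{proof}
Both sides of \eqref{E-window} are nonnegative; for the right side, let $p,q\to0$.

Let $J\in\fJ$ and $0<\rho<\inf_{\mu(c)\in F}J(\mu)$. Then $y_1<\mu(c)<y_2$ on the compact set $\{J\le\rho\}$. Let $y_0$ be the value of $\mu(c)$ at a zero of $J$. The maximum
\begin{equation*}
p\df\max_{J(\mu)\le\rho}\;\frac{\rho-J(\mu)}{y_2-\mu(c)}\;\ge\;\frac\rho{y_2-y_0}
\end{equation*}
is attained at some $\mu_*$. On the open set $\{\mu(c)<y_2\}$ we have $J(\mu)\ge\rho-p(y_2-\mu(c))$, with equality at $\mu_*$. So $pc$ is a subgradient of $J$ at $\mu_*$, and \eqref{E-HJ} gives $\rho\le py_2-H(p)$. In the same way we find $q\ge\rho/(y_0-y_1)$ with $\rho\le-qy_1-H(-q)$. The lower bounds on $p$ and $q$ give $\rho(\frac1p+\frac1q)\le y_2-y_1$. By \eqref{E-rho}, this proves the inequality $\le$ in \eqref{E-window}.

Conversely, suppose that the minimum in \eqref{E-window} equals $\rho>0$ for some $p$ and $q$. Put $y_+=y_2-\rho/p$ and $y_-=y_1+\rho/q$. Then
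\begin{equation*}
y_-\le y_+\,,\qquad H(p)\le p\,y_+\,,\qquad H(-q)\le-q\,y_-\,.
\end{equation*}
Replacing a supersolution $V$ by $V^t$ shows that $H(t\theta)\le tH(\theta)$ for $t\in[0,1]$. Hence $H(\theta)\le\psi(\theta)\df\max\{\theta y_-,\theta y_+\}$ for all $\theta\in[-q,p]$. Define a convex rate function by
\begin{equation*}
J(\mu)\df\max_{\theta\in[-q,p]}\,\bigl[\theta\,\mu(c)-\psi(\theta)\bigr]\,.
\end{equation*}
It satisfies $J(\mu)\ge\rho$ whenever $\mu(c)\in F$. By the minimax theorem and \eqref{E-lip},
\begin{equation*}
J^*(f)=\min_{\theta\in[-q,p]}\bigl[\sup\,(f-\theta c)+\psi(\theta)\bigr]\ge\min_{\theta\in[-q,p]}\bigl[\lambda^*(f)-H(\theta)+\psi(\theta)\bigr]\ge\lambda^*(f)\,.
\end{equation*}
So $J$ is $\lambda^*$-viable by Corollary~\ref{C2.1}, and Lemma~\ref{L2.6}\,(i) provides a control with $J^U\ge J$. By \eqref{E-rho}, this control satisfies $\varrho^U(F)\ge\rho$.
\end{proof}

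We end with two examples. The first shows that stationary Markov controls do not suffice in Theorem~\ref{T4.2}.

\begin{example}\label{Ex4.1}
Let $\D X_t=-X_t\,\D t+\sqrt2\,\D W_t$, $\Act=[-\kappa,\kappa]$, and $c(x,u)=\tanh x+u$. Assumption~\ref{A3.1} holds with $\Lyap=\E^{x^2/4}$. Let $F_y=\RR\setminus(-y,y)$.

The functional $\int_0^T\tanh X_t\,\D t$ has bounded mean, and it is $\sqrt{2T}$-Lipschitz in the Cameron--Martin norm of $W$. Gaussian concentration, applied with the constant controls $\mp\kappa$, gives $H(p)\le p^2-\kappa\abs p$. Taking $p=q=\kappa$ in \eqref{E-window}, we obtain
\begin{equation*}
\varrho(F_y)\ge\kappa\,y\,.
\end{equation*}

Now let $v$ be a stationary Markov control, and let $\nu_\epsilon$ be the normal law with mean $\epsilon$ and variance $1$. If $\kappa$ is small enough, there is $c_0>0$, independent of $v$, such that
\begin{equation*}
\nu_\epsilon(c_v)-\nu_{-\epsilon}(c_v)\ge2\nu_\epsilon(\tanh)-\kappa\,\abs{\nu_\epsilon-\nu_{-\epsilon}}\ge c_0\,\epsilon\qquad\forall\,\epsilon\in(0,1]\,.
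\end{equation*}
For $\epsilon=3y/c_0\le1$, one of the numbers $\nu_{\pm\epsilon}(c_v)$ therefore lies outside $[-y,y]$. Adding $\pm\epsilon$ to the drift makes $Y_T$ converge to this number, and has relative entropy $\epsilon^2T/4$ on $[0,T]$. The usual change of measure bound gives
\begin{equation*}
\varrho^v(F_y)\le\frac{9y^2}{4c_0^2}\,.
\end{equation*}
So the ratio of the optimal rate to the best stationary rate tends to infinity as $y\to0$.
\end{example}

The second example shows that the convex members of $\fJ$ do not dominate the others.

\begin{example}\label{Ex4.2}
In the same model let $y_t=\xi_t(\tanh)$ and $U_t=\frac\kappa3\bigl(2y_t\tanh X_t-y_t^2\bigr)$. Then $\abs{U_t}\le\kappa$ and $U_t=\frac\kappa3\frac{\D}{\D t}(ty_t^2)$. Hence $J^U$ is infinite outside the closed set of measures with $\mu(u)=\frac\kappa3\,\mu(\tanh)^2$. The control does not affect $X$, so the change of measure above shows that every $J\in\fJ$ is finite at two measures with different values of $\mu(\tanh)$. If $J\ge J^U$, then $J$ is infinite at their midpoint. Thus no convex member of $\fJ$ dominates $J^U$.
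\end{example}

\end{document}
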